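\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, latexsym}

\newtheorem{De}{Definition}[section]
\newtheorem{Th}[De]{Theorem}
\newtheorem{Le}[De]{Lemma}
\newtheorem{Ex}[De]{Example}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\centerline{\large\bf Triple Cohomology of Lie--Rinehart Algebras}
\centerline{\large\bf by Dimension Shifting}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract} {\footnotesize Casas, Ladra and Pirashvili showed that the triple
cohomology of a Lie--Rinehart algebra is computed by a bicomplex built on the bar
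construction, and that it agrees with Rinehart cohomology in the projective case.
We derive both statements from one elementary lemma, by mapping the cotriple
resolution onto the bar construction. We also obtain their classification of
abelian and crossed extensions, without using the cocycle equations in dimension
three.}

\medskip
{\it A. M. S. Subject Class.: 18G60, 17B56, 18C15.}

\section{Introduction}
Fix a field $K$ and a commutative $K$-algebra $A$. A Lie--Rinehart algebra $\cL$
is an $A$-module with a Lie bracket which acts on $A$ in the way vector fields act
on functions. Its cohomology $H^*_{Rin}(\cL,M)$, studied by Rinehart \cite{Ri} and
Huebschmann \cite{Hu}, is defined by $A$-multilinear forms. It therefore sees only
those extensions which split over $A$.

Casas, Ladra and Pirashvili \cite{CLP} applied the Rinehart complex to the bar
construction $B_*\cL$ and obtained new groups $H^*(A,\cL,M)$. Their main result is
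that these groups are, up to a shift, the triple cohomology of Barr and Beck
\cite{BB}, and that they equal $H^*_{Rin}(\cL,M)$ when $\cL$ is projective over
$A$. They also showed that $H^2$ and $H^3$ classify arbitrary abelian and crossed
extensions. The associative case is treated by Pirashvili \cite{Pi}. For projective
Lie algebras the comparison with triple cohomology was proved by Barr \cite{Ba},
and in characteristic zero there is a model-categorical approach to the cohomology
of Lie algebroids, due to Nuiten \cite{Nu}.

The proof in \cite{CLP} first settles the projective case, using the homotopy
theory of simplicial $A$-modules. It then applies the whole bicomplex to the
cotriple resolution $T_*\cL$, compares the resulting triple complex with two of its
edges, and ends with a spectral sequence. Our starting point is that the two
resolutions need not be applied one on top of the other, because there are natural
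maps
$$T_*\cL\longrightarrow B_*\cL\longrightarrow \cL .$$
A single lemma, applied to the first arrow, gives the comparison with triple
cohomology. Applied to the second arrow, it gives the comparison with Rinehart
cohomology. The lemma is proved by embedding a functor $E$ into $E(A\ot-)$ and
shifting dimensions. So the triple complex disappears, and neither simplicial
homotopies nor the Dold--Kan correspondence are needed. Beyond long exact sequences
we use only the two textbook facts recalled in Section 2.2, both of which are also
used in \cite{CLP}.

The conclusion of the lemma is not new, since it follows from the work of Dold and
Puppe \cite{DP}. Treating the coefficient functor as the variable is an idea we
take from \cite{BB}. The vanishing for free algebras and the concluding reduction
to two rows are as in \cite{CLP}.

In the last section we give a complete proof of the classification of extensions.
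In \cite{CLP} a 3-cocycle is attached to a crossed extension by explicit formulas,
and bijectivity is left to a standard argument. We use instead the exact sequence
of a free presentation. This method goes back to Mac Lane \cite{ML}. The
description of crossed modules by relative cochains is due to Loday \cite{Lo} and
to Kassel and Loday \cite{KL}, and was carried over to Rinehart cohomology in
\cite{CLPx}.

\section{Preliminaries on Lie--Rinehart algebras}
Here we collect standard definitions. The field $K$ has arbitrary characteristic,
and Lie brackets are alternating. Without a subscript, $\ot$, $\Hom$ and $\Lambda$
refer to $K$.

\subsection{Definitions and examples}
A {\it Lie--Rinehart algebra} is an $A$-module $\cL$ with a Lie $K$-algebra
structure and an $A$-linear Lie homomorphism $\cL\to\Der(A)$, the {\it anchor},
such that $[x,ay]=a[x,y]+x(a)y$. Morphisms are $A$-linear Lie homomorphisms
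commuting with the anchors. An {\it $\cL$-module} is an $A$-module $M$ with a Lie
action of $\cL$ satisfying
\begin{equation}\label{mod}
(ax)m=a(xm),\qquad x(am)=a(xm)+x(a)m .
\end{equation}
The semi-direct product $\cL\ltimes M$ is $\cL\oplus M$ with the bracket
$[(x,m),(y,m')]=([x,y],xm'-ym)$. Any morphism $\cP\to\cL$ makes $M$ a
$\cP$-module. The kernel of such a morphism acts trivially on $A$ and $M$, and is
itself a $\cP$-module under the bracket.

\begin{Ex}{\rm If a Lie $K$-algebra $\g$ acts on $A$ by derivations, then $A\ot\g$
is a Lie--Rinehart algebra with $(a\ot x)(b)=ax(b)$ and
$$[a\ot x,b\ot y]=ab\ot[x,y]+ax(b)\ot y-by(a)\ot x .$$
The same formula, with the tensor signs erased, holds in every Lie--Rinehart
algebra $\cP$. Hence a Lie homomorphism $\g\to\cP$ compatible with the actions on
$A$ extends uniquely to a morphism $A\ot\g\to\cP$. In particular, if
${\bf L}(V)$ denotes the free Lie $K$-algebra on a vector space $V$, then
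$A\ot{\bf L}(V)$ is the {\it free} Lie--Rinehart algebra on a linear map
$V\to\Der(A)$.}
\end{Ex}

\subsection{Rinehart cohomology}
The groups $H^*_{Rin}(\cL,M)$ are the cohomology of
$C^*_A(\cL,M)=\Hom_A(\Lambda^*_A\cL,M)$ with the Chevalley--Eilenberg differential
\begin{align*}
\delta f(x_0,\dots,x_q)={}&\sum_i(-1)^ix_if(\dots,\hat x_i,\dots)\\
&+\sum_{i<j}(-1)^{i+j}f([x_i,x_j],\dots,\hat x_i,\dots,\hat x_j,\dots).
\end{align*}
The space of 1-cocycles is denoted by $\Der_A(\cL,M)$. Since
$\Lambda^q_A(A\ot\g)=A\ot\Lambda^q\g$, restriction to the Lie subalgebra $1\ot\g$
is an isomorphism onto the Chevalley--Eilenberg complex of $\g$:
\begin{equation}\label{res}
C^*_A(A\ot\g,M)\cong C^*_{Lie}(\g,M)=\Hom(\Lambda^*\g,M).
\end{equation}

We quote two facts. First, $C^*_{Lie}({\bf L}(V),M)$ is exact in dimensions
$\geq2$ for every module $M$ \cite[7.2.5 and 7.7.3]{We}. By (\ref{res}) this means
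that
\begin{equation}\label{free}
H^q_{Rin}(\cF,M)=0\quad\mbox{for $q\geq2$ and every free Lie--Rinehart algebra $\cF$.}
\end{equation}
Second, a map of first quadrant bicomplexes which is a quasi-isomorphism on each
row, or on each column, is a quasi-isomorphism of total complexes (apply
\cite[2.7.3]{We} to its cone).

\subsection{Abelian and crossed extensions}
An {\it abelian extension} of $\cL$ by $M$ is a surjective morphism $\cP\to\cL$
whose kernel is identified with $M$ as a $\cP$-module. Two extensions are
equivalent if there is an isomorphism between them inducing the identity on $M$
and $\cL$.

A {\it crossed extension} of $\cL$ by $M$ is an exact sequence of $A$-modules
$$0\to M\to\cR\stackrel{\partial}{\to}\cP\to\cL\to0$$
in which $\cP\to\cL$ is a morphism of Lie--Rinehart algebras, $M\to\cR$ is a map
of $\cP$-modules, and
$$\partial(xr)=[x,\partial r],\qquad(\partial r)r=0\qquad(x\in\cP,\ r\in\cR).$$
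In \cite{CLP} the last identity is written in polarized form. The two forms agree
unless $K$ has characteristic 2, where ours is the one that makes
$[r,r']=(\partial r)r'$ a Lie bracket, as is required there.

Crossed extensions form a category ${\bf Cross}(\cL,M)$. A morphism is a map of
exact sequences which is the identity on $M$ and $\cL$, given by a Lie--Rinehart
morphism $\beta:\cP\to\cP'$ and an $A$-linear map $\rho:\cR\to\cR'$ with
$\rho(xr)=\beta(x)\rho(r)$.

\section{The comparison theorem}
The cotriple resolution and the bar construction are both free over $A$ and both
split over $K$. We show that no functor of $A$-modules can tell two such
resolutions apart. The theorem then follows on taking for this functor the
Rinehart cochains of a fixed degree.

\subsection{Two resolutions}
Consider the endofunctors
$$B\cL=A\ot\cL,\qquad T\cL=A\ot{\bf L}(\cL)$$
of the category of Lie--Rinehart algebras. Thus $T$ is the cotriple of the
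forgetful functor to vector spaces over $\Der(A)$. Evaluation of brackets
${\bf L}(\cL)\to\cL$ gives a natural morphism $\pi:T\cL\to B\cL$, and
multiplication gives $\epsilon:B\cL\to\cL$. Their composite, also written
$\epsilon$, is the counit of $T$.

For $G=B$ or $T$ put $G_p\cL=G^{p+1}\cL$, $p\geq-1$, with faces
$d_i=G^i\epsilon G^{p-i}$, $0\leq i\leq p$. Degeneracies will play no role. Then
$T_*\cL$ is the cotriple resolution, and $B_*\cL$ is the two-sided bar
construction, with $B_p\cL=A^{\ot p+1}\ot\cL$. Replacing each $T$ by $B$ by means
of $\pi$ gives a map
$$\pi_*:T_*\cL\to B_*\cL,\qquad \pi_{-1}=\id,\quad
\pi_p=B(\pi_{p-1})\circ\pi_{T^p\cL}.$$
It commutes with the faces because $\pi$ is natural and compatible with $\epsilon$.

Let $M$ be an $\cL$-module. The bicomplex of \cite{CLP} is
\begin{equation}\label{bic}
C^{pq}=C^q_A(B_p\cL,M)\cong\Hom(\Lambda^q(A^{\ot p}\ot\cL),M),\qquad p,q\geq0 .
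\end{equation}
Its rows carry the differential $d=\sum(-1)^id_i^*$, its columns carry $\delta$,
and the total differential is $d+(-1)^p\delta$. The total cohomology is
$H^*(A,\cL,M)$, and the augmentation induces
$$\alpha^n:H^n_{Rin}(\cL,M)\to H^n(A,\cL,M).$$

A morphism $\cP\to\cL\ltimes M$ over $\cL$ is determined by its second component,
which is an arbitrary element of $\Der_A(\cP,M)$. So the {\it triple cohomology}
is
$$H^q_T(\cL,M)=H^q(\Der_A(T_*\cL,M)).$$

\subsection{Dimension shifting}
\begin{De}{\rm A {\it $K$-split resolution} of an $A$-module $L$ is an augmented
simplicial $A$-module $X_*\to X_{-1}=L$, with $X_p$ projective for $p\geq0$, which
admits $K$-linear maps $s:X_p\to X_{p+1}$, $p\geq-1$, satisfying
$$d_0s=\id,\qquad d_{i+1}s=sd_i .$$
A {\it map} of such resolutions is an $A$-linear map which commutes with the faces
and is the identity on $L$. It need not commute with $s$.}
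\end{De}

Both $B_*\cL$ and $T_*\cL$ are $K$-split resolutions of $\cL$, with $s(x)=1\ot x$.
Indeed, $s$ is a natural section of $d_0=\epsilon$, and $d_{i+1}=G(d_i)$. If $\cL$
is projective, the constant simplicial module $\cL$ is a third example, with
$s=\id$.

For a contravariant functor $E$ we write $E(X_*)$ for the complex
$E(X_0)\to E(X_1)\to\cdots$ with differential $d=\sum(-1)^iE(d_i)$.

\begin{Le}\label{key}
Let $\varphi:X_*\to Y_*$ be a map of $K$-split resolutions of $L$. For every
contravariant functor $E$ from projective $A$-modules to vector spaces, additive
or not, $E(\varphi):E(Y_*)\to E(X_*)$ is a quasi-isomorphism.
\end{Le}

{\it Proof.} Let $h^*(E)$ be the cohomology of the cone of $E(\varphi)$. A short
exact sequence of functors gives a long exact sequence for $h^*$, and $h^n=0$ for
$n<-1$.

Put $E'(V)=E(A\ot V)$. This is a functor on all vector spaces, so it can be applied
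to $s$. The identities for $s$ give $E'(s)d+dE'(s)=\id$ on the augmented complex
$0\to E'(L)\to E'(X_*)$, and likewise for $Y_*$. Thus $E'(\varphi)$ is a map
between two resolutions of $E'(L)$ extending the identity, and $h^*(E')=0$.

For a projective module $P$ the natural map $A\ot P\to P$ has an $A$-linear
section, so it induces an injection $E(P)\to E'(P)$. The exact sequence
$0\to E\to E'\to E'/E\to0$ now gives $h^n(E)\cong h^{n-1}(E'/E)$. By induction on
$n$ we get $h^n=0$ for all functors at once. \qed

\subsection{The main theorem}
\begin{Th}[Casas--Ladra--Pirashvili]\label{main}
Let $\cL$ be a Lie--Rinehart algebra and $M$ an $\cL$-module.

{\rm i)} There are natural isomorphisms
$$H^{q+1}(A,\cL,M)\cong H^q_T(\cL,M),\qquad q>0 .$$

{\rm ii)} If $\cL$ is projective over $A$, then every $\alpha^n$ is an
isomorphism. In this case $H^{q+1}_{Rin}(\cL,M)\cong H^q_T(\cL,M)$ for $q>0$.

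{\rm iii)} For arbitrary $\cL$, the maps $\alpha^0$ and $\alpha^1$ are bijective
and $\alpha^2$ is injective. Every short exact sequence of $\cL$-modules gives a
long exact sequence for $H^*(A,\cL,-)$.
\end{Th}

{\it Proof.} We use Lemma \ref{key} for the functors $E=\Hom_A(\Lambda^q_A(-),M)$.

i) Consider the natural maps of bicomplexes
$$C^*_A(B_*\cL,M)\stackrel{\pi^*}{\longrightarrow}C^*_A(T_*\cL,M)
\longleftarrow Z^{**},$$
where $Z^{**}$ is the sub-bicomplex with the two rows $Z^{p0}=M$ and
$Z^{p1}=\Der_A(T_p\cL,M)$. The first map is a quasi-isomorphism on each row, by
Lemma \ref{key}. The second is a quasi-isomorphism on each column, by
(\ref{free}). So all three bicomplexes have the same total cohomology.

The upper row of $Z^{**}$ is a subcomplex of $\Tot Z^{**}$, with cohomology
$H^q_T(\cL,M)$ in total degree $q+1$. The quotient is the lower row
$M\stackrel{0}{\to}M\stackrel{\id}{\to}M\stackrel{0}{\to}\cdots$, which is exact in
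positive degrees. Hence $H^q_T(\cL,M)\cong H^{q+1}(\Tot Z^{**})$ for $q>0$.

ii) Apply Lemma \ref{key} to the map from $B_*\cL$ to the constant resolution. It
shows that the $q$-th row of $C^{**}$ is a resolution of $C^q_A(\cL,M)$. So
$C^*_A(\cL,M)\to\Tot C^{**}$ is a quasi-isomorphism.

iii) The functors (\ref{bic}) are exact in $M$, which gives the long exact
sequence. For $f\in C^{0q}$ we have
$$df(a_1\ot x_1,\dots,a_q\ot x_q)=a_1\cdots a_qf(x_1,\dots,x_q)
-f(a_1x_1,\dots,a_qx_q).$$
So $\alpha^*$ is induced by the inclusion of
$C^*_A(\cL,M)=\Ker(d:C^{0*}\to C^{1*})$ into $\Tot C^{**}$, which is onto in degree
0. Suppose that the coboundary of $(h,m)\in C^{01}\oplus C^{10}$ lies in
$C^2_A(\cL,M)$. Its component in $C^{20}$ is $m$, so $m=0$. Its component in
$C^{11}$ is then $dh$, so $h\in C^1_A(\cL,M)$. Thus the quotient complex has
$H^0=H^1=0$, as required. \qed

\medskip
The cohomology of the middle bicomplex in i) is called $H^*_{LR}(\cL,M)$ in
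\cite{CLP}. So the proof of i) establishes both Lemma 4.2 and Theorem 4.3 of that
paper. It makes no use of ii).

\section{Classification of extensions}
In this section we interpret the second and third cohomology groups. We fix $\cL$
and $M$. For $\cP$ over $\cL$ we write $C^*(\cP)$ for the total complex of
$C^*_A(B_*\cP,M)$, and $H^*(\cP)$ for its cohomology.

\subsection{Relative cochains}
Let $\cP\to\cL$ be a surjective morphism with kernel $\cN$. By (\ref{bic}),
$C^*(\cL)$ is the subcomplex of $C^*(\cP)$ formed by the cochains which vanish
whenever their last argument in $\cP$ belongs to $\cN$. Put
$Q^*(\cP)=C^*(\cP)/C^*(\cL)$. The connecting map
$$\Delta:H^n(Q^*(\cP))\to H^{n+1}(\cL)$$
is natural in $\cP\to\cL$ and in $M$.

Restricting the last argument to $\cN$, we find that $Q^0(\cP)=0$ and
$Q^1(\cP)=\Hom(\cN,M)$, while $Q^2(\cP)$ consists of the pairs of linear maps
$$f:\cP\ot\cN\to M,\qquad g:A\ot\cN\to M$$
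with $f(n,n)=0$ for all $n\in\cN$. The coboundary of $h\in Q^1(\cP)$ is the pair
\begin{equation}\label{cob}
f(x,n)=xh(n)-h([x,n]),\qquad g(a,n)=ah(n)-h(an).
\end{equation}
In particular $H^1(Q^*(\cP))$ is the space $\Hom_{\cP}(\cN,M)$ of $\cP$-module
maps.

\begin{Le}\label{rel}
The group $H^2(Q^*(\cP))$ classifies the crossed extensions which end with the
given map $\cP\to\cL$, up to isomorphisms which are the identity on $\cP$.
\end{Le}

{\it Proof.} Such an extension is a short exact sequence of $\cP$-modules
$0\to M\to\cR\stackrel{\partial}{\to}\cN\to0$ with $(\partial r)r=0$. After a
choice of $K$-linear section we have $\cR=M\oplus\cN$ and
$$x(m,n)=(xm+f(x,n),[x,n]),\qquad a(m,n)=(am+g(a,n),an)$$
for some linear maps $f,g$. The condition $(\partial r)r=0$ says that $f(n,n)=0$.
Replacing the section by $n\mapsto(h(n),n)$ adds the coboundary (\ref{cob}) to
$(f,g)$. It remains to see that these formulas define a $\cP$-module exactly when
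$(f,g)\in Q^2(\cP)$ is a cocycle.

For $r=(m,n)$, each of the three expressions
\begin{gather*}
x(yr)-y(xr)-[x,y]r,\qquad a(br)-(ab)r,\\
(ab)(xr)+(ax(b))r-(ax)(br)
\end{gather*}
lies in $M$ and is independent of $m$, because $\cN$ and $M$ are $\cP$-modules.
They are equal, respectively, to
\begin{gather*}
xf(y,n)+f(x,[y,n])-yf(x,n)-f(y,[x,n])-f([x,y],n),\\
ag(b,n)+g(a,bn)-g(ab,n),\\
abf(x,n)-f(ax,bn)-(ax)g(b,n)+g(ab,[x,n])+g(ax(b),n).
\end{gather*}
Since $\cN$ acts trivially on $A$ and $M$, these are $\delta f(x,y,n)$,
$dg(a\ot b\ot n)$ and $(df-\delta g)(a\ot x,b\ot n)$. These are the three
components of the coboundary of $(f,g)$.

The three expressions vanish in any module. Conversely, suppose that they vanish.
The first gives a Lie action. By the second, the bijection $r\mapsto1r$ is
idempotent, hence the identity, and $\cR$ is an $A$-module. The third gives the two
identities (\ref{mod}) on putting $b=1$ and $a=1$. \qed

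\medskip
Write $[\cR]$ for the class of $\cR$. Let $\beta:\cP\to\cP'$ be a morphism between
two surjections onto $\cL$. If $\cR'$ is given by $(f',g')$, then its pull-back
$\cR'\times_{\cN'}\cN=M\oplus\cN$ is given by $\beta^*(f',g')$. The projection of
the pull-back to $\cR'$ is a morphism of crossed extensions over $\beta$. By the
five lemma, any morphism $\cR\to\cR'$ over $\beta$ identifies $\cR$ with this
pull-back, so that
\begin{equation}\label{nat}
[\cR]=\beta^*[\cR'] .
\end{equation}

\subsection{The second and third cohomology}
\begin{Th}[Casas--Ladra--Pirashvili]
{\rm i)} The equivalence classes of abelian extensions of $\cL$ by $M$ are in
natural bijection with $H^2(A,\cL,M)$.

{\rm ii)} The connected components of ${\bf Cross}(\cL,M)$ are in natural
bijection with $H^3(A,\cL,M)$.
\end{Th}

{\it Proof.} Put $\cF=T\cL$ and $\cN=\Ker(\epsilon:\cF\to\cL)$. For any surjective
morphism $\cP\to\cL$, a $K$-linear section preserves the anchors, so it extends to
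a morphism $\beta:\cF\to\cP$ over $\cL$. By Theorem \ref{main} ii) we have
$H^*(\cF)=H^*_{Rin}(\cF,M)$, and this vanishes in dimensions $\geq2$ by
(\ref{free}). The long exact sequence of $C^*(\cL)\subset C^*(\cF)$ therefore
yields an exact sequence and an isomorphism
\begin{gather}
\Der_A(\cF,M)\longrightarrow\Hom_{\cF}(\cN,M)
\stackrel{\Delta}{\longrightarrow}H^2(\cL)\longrightarrow0,\label{two}\\
\Delta:H^2(Q^*(\cF))\stackrel{\cong}{\longrightarrow}H^3(\cL).\label{three}
\end{gather}

i) To an abelian extension $\cP$ assign $\Delta(\id_M)$, where
$\id_M\in\Hom_{\cP}(M,M)=H^1(Q^*(\cP))$. This class is natural and depends only on
the equivalence class of $\cP$.

For $h\in\Hom_{\cF}(\cN,M)$ the set $I_h=\{(n,-h(n))\mid n\in\cN\}$ is an
$A$-submodule and a Lie ideal of $\cF\ltimes M$ with zero anchor. The quotient
$\cP_h$ is an abelian extension of $\cL$ by $M$. The map $\cF\to\cP_h$ restricts to
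$h$ on $\cN$, so the class of $\cP_h$ is $\Delta(h)$. By (\ref{two}) every class
occurs.

Every extension $\cP$ is equivalent to some $\cP_h$: take $h=\beta|_{\cN}$ and the
map $(x,m)\mapsto\beta(x)+m$. Finally, if $\Delta(h)=\Delta(h')$, then
$h-h'=u|_{\cN}$ for some $u\in\Der_A(\cF,M)$. The automorphism
$(x,m)\mapsto(x,m+u(x))$ of $\cF\ltimes M$ carries $I_h$ to $I_{h'}$, so $\cP_h$
and $\cP_{h'}$ are equivalent.

ii) To a crossed extension assign $\Delta[\cR]$. This class is natural, and by
(\ref{nat}) it is constant on connected components. Pulling back along $\beta$
shows that every component contains an extension which ends with $\cF\to\cL$. By
Lemma \ref{rel} and (\ref{three}), each element of $H^3(\cL)$ is the class of
exactly one such extension, up to isomorphism. Hence it is the class of exactly one
component. \qed

\end{document}
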